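\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tra}{\mathcal{T}}
\newcommand{\mac}{\mathcal{M}}
\newcommand{\uni}{\mathcal{U}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PS}{\textsf{PSpace}}

\title{The Complexity of Transducer Synthesis\\ from Finite-Valued Two-Way Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation on finite words is realisable if it contains a function with the
same domain that is computed by a sequential transducer. Exibard, Filiot and
Jecker proved that realisability is \PS-complete for finite unions of
sequential transducers, and that realisers of doubly exponential size are
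sufficient and sometimes necessary.

We prove the same optimal bounds for all $k$-valued nondeterministic
\emph{two-way} transducers, with $k$ given in unary. No decomposition into
functions has to be supplied. The bounds still hold if the realiser must be
contained in a second such relation, which solves their component library
problem for these specifications. Finally, we show that realisability is
decidable for finite unions of MSO set interpretations, and in particular of
polyregular functions and of copyful streaming string transducers.
\end{abstract}

\section{Introduction}

\paragraph{Sequential synthesis}
A specification lists the acceptable outputs for each input word. A realiser
chooses one of them using a \emph{sequential} transducer, that is, a
deterministic finite automaton that writes while it reads. The existence of a
realiser is undecidable for specifications given by one-way
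transducers~\cite{CL,FJLW}. It is in \textsf{3ExpTime} if the one-way
transducer is finite-valued~\cite{FJLW}. Exibard, Filiot and
Jecker~\cite{EFJ} obtained tight bounds for \emph{multi-sequential}
specifications, which are given as unions of sequential transducers: the
problem is \PS-complete, and the optimal size of realisers is doubly
exponential.

\paragraph{Two-way specifications}
Each branch of a multi-sequential specification is already a sequential
implementation on part of the domain. A specification is easier to write if it
may guess, read its input several times and reorder it. Two-way transducers
offer these features. In the finite-valued case they are as expressive as
nondeterministic copyless streaming string transducers (SSTs) and
nondeterministic MSO transductions~\cite{FJLMPW}. For a two-way
\emph{function}, realisability can be decided by testing one-way definability,
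which is in \textsf{2ExpSpace}~\cite{BGMP}, and then testing the resulting
one-way transducer for sequentiality~\cite{BCPS}. We know of no published
decision procedure for two-valued two-way specifications.

\paragraph{Contributions}
We show that realisability is \PS-complete for $k$-valued two-way transducers,
with $k$ in unary, and that doubly exponential realisers suffice
(Theorem~\ref{thm:main}). A union of $k$ sequential transducers is a special
case, so this extends the asynchronous results of~\cite{EFJ} with no increase
in complexity. The conclusion of~\cite{EFJ} asks for a procedure deciding
whether a specification has a realiser contained in a given union of
sequential components. The same theorem provides one for $k$-valued two-way
specifications.

We then allow the branches of the specification to copy without bound, so that
their outputs may grow polynomially or exponentially. Realisability remains
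decidable for finite unions of MSO set interpretations
(Theorem~\ref{thm:copy}).

\paragraph{Difficulties and examples}
In the one-way setting, one compares the outputs of runs on a common prefix.
A two-way run may produce its output in a very different order from a
realiser. For example, on input $a^mb^n$ it may write $c^n$ and then return to
write $c^m$. We therefore compare outputs on completed inputs. These can be
close by accident: $c^m$ and $c^n$ meet when $m=n$, although a finite
automaton cannot detect this.

To discard such accidents, we let the adversary play \emph{sets} of words that
are irreducible in the Zariski topology. Two possible outputs that have
separated on such a set never merge again. As a result, polynomially many
rounds decide the game. We then replace each set by two words, and each word
by a short fingerprint.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} states the problem. Section~\ref{sec:reg} translates
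specifications into deterministic register machines and studies their
irreducible sets of words. Section~\ref{sec:game} characterises realisability
by a game. Sections~\ref{sec:two} and~\ref{sec:copy} derive the two main
results.

\paragraph{Related work}
Our induction on the number of surviving outputs is modelled on the recursive
characterisation of~\cite{EFJ}. Encoding words by matrices in order to apply
Hilbert's basis theorem is the classical route to Ehrenfeucht's compactness
property, which was applied to finite-valued transducers in~\cite{CK}.
Irreducible components serve as states in Bell and Smertnig's work on weighted
automata~\cite{BS}; see~\cite{JMP,Qdet} for \PS{} determinisability tests in
that setting. Our frames adapt Simon's factorisation forests~\cite{Simon} and
the induction on rank used for matrix semigroups in~\cite{HOPW}. Fingerprints
by matrices modulo a prime are due to Karp and Rabin~\cite{KR}. The pumping
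patterns of Section~\ref{sec:copy} are those of Weber and Seidl~\cite{WS}.

\section{Transducer synthesis problem}\label{sec:prelim}

\paragraph{Words}
Let $\Sigma$ be the input alphabet and $\Gamma=\{\gamma_1,\gamma_2,\dots\}$
the finite output alphabet. The \emph{delay} from $v$ to $v'$ is the element
$v^{-1}v'$ of the free group $F$ over $\Gamma$.

By Sanov's theorem,
$A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a
free group. The map $\gamma_j\mapsto A^jBA^j$ embeds $F$ in
$\SL(\mathbb Z)$, since no $B$ cancels in the image of a reduced word. We
identify elements of $F$ with their matrices. A word $v\in\Gamma^*$ has
nonnegative entries of $O(1+|\Gamma||v|)$ bits and trace at least $2$. Hence
its eigenvalues are real and positive. Inversion in $\SL$ is linear in the
entries, so equalities between delays are polynomial identities. We write
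$\|M\|^2$ for the sum of the squares of the entries of $M$.

\paragraph{Transducers}
A \emph{sequential transducer} is a partial deterministic automaton with an
output word on each transition and a terminal output word on each accepting
state. A \emph{two-way transducer} $\tra$ is a nondeterministic automaton that
moves in both directions on ${\vdash}u{\dashv}$ and writes a word on each
transition. The set of outputs of its accepting runs is $\tra(u)$. It is
\emph{$k$-valued} if $|\tra(u)|\le k$ for all $u$.

We use the usual description of its configuration graph. Each letter and
endmarker contributes a \emph{gadget}, a graph of polynomial size with edges
labelled in $\Gamma^*$. Consecutive gadgets are glued along a list of vertices
called \emph{ports}, one for each state and direction. The gadget of $\vdash$
has a source, that of $\dashv$ has a sink, and $\tra(u)$ is the set of labels
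of source-to-sink walks.

\paragraph{The synthesis problem}
An instance consists of $k\ge1$ in unary and two $k$-valued two-way
transducers $\tra,\tra'$. A \emph{realiser} is a sequential transducer $\uni$
with the same domain $D$ as $\tra$, such that
$\uni(u)\in\tra(u)\cap\tra'(u)$ for all $u\in D$. Ordinary realisability is
the case $\tra'=\tra$. In the library problem, $\tra'$ is the union of the
components. ``Polynomial'' refers to the size of the instance, and
``exponential'' means at most $2^{\mathrm{polynomial}}$.

\paragraph{Completions}
Assume $D\neq\varnothing$, and let $L$ be its set of prefixes. For $u\in L$,
let $c(u)$ be the least word in length-lexicographic order with $uc(u)\in D$.
The language $D$ has a deterministic automaton of exponential
size~\cite{Shep}. The word $c(u)$ depends only on the state reached by $u$,
and has exponential length. Put
\[
S(u)=\tra(uc(u))\cap\tra'(uc(u))\qquad(u\in L).
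\]
The instance has a realiser iff some sequential function $f$ with domain $L$
satisfies $f(u)\in S(u)$ for all $u\in L$. Indeed, a realiser $\uni$ gives
$f(u)=\uni(uc(u))$, and conversely we restrict $f$ to $D$.

\paragraph{Lower bounds}
Realisability is \PS-hard already for unions of sequential transducers. There
are also realisable unions of size polynomial in $m$ whose realisers all have
size doubly exponential in $m$~\cite{EFJ}. We thus only need upper bounds.

\section{Register machines}\label{sec:reg}

A \emph{register machine} is a complete deterministic automaton with a set $Q$
of reachable states and a nonempty prefix-closed language $L$. Its accepting
states are called \emph{live}. It has $r$ registers with initial contents in
$\Gamma^*$. Each transition assigns to each register an \emph{expression},
that is, a word over $\Gamma$ and the registers. Updates are \emph{copyless}:
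a register occurs at most once in all the expressions of a transition
together.

Each live state has a set of \emph{candidates} included in $\{1,\dots,n\}$. At
that state, a candidate $i$ carries two expressions, neither of which repeats
a register. Their values after reading $u$ are $g_i(u)$ and $g'_i(u)$. The
machine defines
\[
S(u)=\{g_i(u)\mid i\text{ is a candidate after }u,\ g_i(u)=g_i'(u)\}.
\]
It is \emph{realisable} if some sequential function $f$ with domain $L$ has
$f(u)\in S(u)$ for all $u\in L$. It is \emph{small} if $r$ and $n$ are
polynomial, while $|Q|$ and the lengths of the expressions and initial
contents are exponential.

\paragraph{From two-way transducers to register machines}
A decomposition of elementary size is known~\cite{FJLMPW}. We need a singly
exponential one. Its existence is enough, as our algorithm never builds it.

\begin{proposition}\label{prop:machine}
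The completed specification $S$ of an instance is defined by a small register
machine.
\end{proposition}

\begin{proof}
We first treat $\tra$. A \emph{network} $G$ is a finite directed multigraph
with a source and a list of ports. These vertices need not be distinct, and
are called its \emph{terminals}. Let $\nu$ label the edges of $G$ by words.
Glue the gadgets of $w{\dashv}$ to the ports, and let $\Out(G,\nu,w)$ be the
set of labels of source-to-sink walks. Call $\nu$ \emph{safe} if
$|\Out(G,\nu,w)|\le k$ for all $w$.

If $G$ has $e$ edges, its labellings are points of $\mathbb C^{4e}$. Consider
the polynomials that vanish on all safe labellings and have degree at most
$k^2$ in the four entries of each edge. Let $V(G)$ be their common zero set.
By B\'ezout's inequality, a subset of $\mathbb C^N$ defined by polynomials of
degree at most $\delta\ge1$ has at most $\delta^N$ irreducible
components~\cite{Heintz}. So $V(G)$ has exponentially many components when $e$
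is polynomial.

A copyless substitution preserves the degree bound. Therefore, if it maps safe
labellings of $G$ to safe labellings of $G'$, it maps $V(G)$ into $V(G')$, and
each component into a component. The four operations below are substitutions
of this kind.

A state is a pair $(G,C)$, where $C$ is a component of $V(G)$. The registers
hold the labels of $G$. After reading $u$, their contents $\nu$ will satisfy
\[
\nu\in C\qquad\text{and}\qquad\Out(G,\nu,w)=\tra(uw)\text{ for all }w.
\]
We start with the gadget of $\vdash$, and read a letter as follows.

\emph{1. Gluing.} Attach the gadget of the letter. Its right ports become the
ports of the network.

\emph{2. Contraction.} Contract each strongly connected component to a vertex
and drop its edges. Under a safe labelling, a strongly connected component
visited by a source-to-sink walk has only empty labels. So the sets $\Out$ do
not change. Let $G'$ be the resulting acyclic network, and choose a component
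$C'$ of $V(G')$ containing the image of $C$.

\emph{3. Deletion.} Call a pair $(s,t)$ of terminals \emph{useful} if, after
gluing some $w{\dashv}$, the source reaches $s$ and $t$ reaches the sink. Call
two paths with the same endpoints \emph{equivalent} if their labels agree
identically on $C'$. A useful pair $(s,t)$ has two properties.
\begin{enumerate}
\item[(a)] Among any $k+1$ paths from $s$ to $t$, two are equivalent.
\item[(b)] Take $k$ edge-disjoint subpaths of a path from $s$ to $t$, and for
each an alternative path with the same endpoints. Then some subpath is
equivalent to its alternative.
\end{enumerate}
To prove this, first fix a safe labelling and read ``equivalent'' as ``equally
labelled''. Then (a) follows from safety. If (b) failed, we could switch the
subpaths one at a time from the smaller to the larger label in
length-lexicographic order. This would give $k+1$ distinct labels from $s$ to
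$t$, contradicting (a).

Thus each statement is a disjunction of at most $k^2$ matrix equations, of
degree at most one in each edge, that holds on all safe labellings. Every
product of one entry from each equation vanishes on $V(G')$. As $C'$ is
irreducible, one of the equations holds identically on $C'$. This proves (a)
and (b).

Give the edges distinct powers of two as weights. For every useful pair, keep
the lightest path in each equivalence class, and delete all edges on no kept
path. The sets $\Out$ can only shrink, and they do not change for labellings
in $C'$.

\emph{4. Concatenation.} Remove isolated nonterminal vertices. Suppress every
nonterminal vertex with one incoming and one outgoing edge, concatenating the
two labels.

We bound the size of the result. By (a), polynomially many paths are kept. Two
kept paths visit their common vertices in the same order, as $G'$ is acyclic.
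If their subpaths between consecutive common vertices are equivalent, these
subpaths coincide, by minimality of the weights. By (b), fewer than $k$ such
pairs of subpaths differ. So the two paths merge at most $k$ times and split
at most $k$ times. Hence only polynomially many vertices and edges survive
step~4, with a bound that does not depend on $G$. There are therefore
polynomially many registers and exponentially many states.

Take the product with the automaton of $D$, so that the state determines
$c(u)$. To obtain the outputs, glue the gadgets of $c(u){\dashv}$ and contract
as in step~2. The proof of (a) shows that the source-to-sink paths fall into
at most $k$ classes whose labels agree on $C$. One path from each class gives
at most $k$ expressions, whose values form $\tra(uc(u))$. Finally, take the
product with the same construction for $\tra'$. Make a candidate of each pair
consisting of one expression for $\tra$ and one for $\tra'$.
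\end{proof}

\paragraph{Segments}
Fix any register machine. A \emph{segment} is a word read from a specified
state, its source. Its \emph{flow} is the partial map that sends each register
to the register in which its content ends up. Its \emph{rank} is the size of
the image of the flow. Its \emph{type} consists of its source, flow and
target. At most $H$ types have a given source, for any fixed
$H\ge\max(2,|Q|(r+1)^r)$. A segment or a type is \emph{idempotent} if its
source and target agree and its flow is idempotent.

Allow arbitrary real $2\times2$ matrices in the registers, and represent a
valuation $\nu$ by the row vector
$\bigotimes_x(1,\nu(x))\in\mathbb R^{5^r}$. These vectors span the space.
Since updates are copyless, a segment $w$ acts on them by a matrix $\mu(w)$,
and $\mu(ww')=\mu(w)\mu(w')$. After $w$, the registers in the image of the
flow can hold arbitrary independent values, and the others hold constants. So
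a segment of rank $\rho$ has a matrix of rank $5^\rho$.

An \emph{exponential polynomial} is a finite sum $\sum_jp_j(x)\lambda_j^x$
with real polynomials $p_j$ and $\lambda_j>0$. It is either identically zero
or nonzero for all large $x$.

\begin{lemma}[powers]\label{lem:power}
For an idempotent segment $e$, there is a matrix $M_e(x)$ of exponential
polynomials with $M_e(j)=\mu(e^j)$ for $j\ge1$, such that $M_e(0)$ is the
projection with the same kernel and image as $\mu(e)$. Modulo a prime $p$, the
action of $e^j$ on registers, for $j\ge1$, depends only on $j$ modulo $p^3-p$.
\end{lemma}

\begin{proof}
Let $J$ be the image of the flow. Each register of $J$ flows to itself, and
$e$ sets the others to constants. After the first copy of $e$, each further
copy therefore replaces the content $v$ of $y\in J$ by $\alpha_yv\beta_y$, for
fixed $\alpha_y,\beta_y\in\Gamma^*$. This proves the last claim, since
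$|\SL(\mathbb Z/p)|=p^3-p$. It also shows that $\mu(e)$ acts on its image as
the tensor product of the maps $(t,v)\mapsto(t,\alpha_yv\beta_y)$, whose
eigenvalues are positive. So its image and kernel are complementary, and the
Jordan form gives $M_e$.
\end{proof}

\paragraph{Bundles}
A \emph{bundle} is a nonempty set of segments with a common source and a
common target. A \emph{polynomial} in a segment $w$ is a real polynomial in
the entries of $\mu(w)$. For bundles with the same endpoints, write
$X\sqsubseteq Y$ if every polynomial vanishing on $Y$ vanishes on $X$. This
relation is compatible with concatenation. A bundle is \emph{irreducible} if
any two polynomials that are each nonzero somewhere on it are simultaneously
nonzero somewhere on it. The same then holds for finitely many polynomials.

A \emph{pumping family} is a map $t$ from tuples of positive integers to
segments with fixed endpoints, such that the entries of
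$\mu(t(j_1,\dots,j_m))$ are exponential polynomials in each variable when the
others are fixed.

\begin{lemma}\label{lem:bundle}
\begin{enumerate}
\item Every bundle is a finite union of irreducible bundles.
\item If $X$ is irreducible and $X\sqsubseteq Y_1\cup\dots\cup Y_m$, then
$X\sqsubseteq Y_j$ for some $j$.
\item On a Cartesian product of irreducible bundles, finitely many
polynomials that are each nonzero somewhere are simultaneously nonzero
somewhere. In particular, concatenation preserves irreducibility.
\item The image of a pumping family is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 is the decomposition of a Noetherian space, given by Hilbert's basis
theorem. If item~2 failed, we could multiply polynomials witnessing
$X\not\sqsubseteq Y_j$ and obtain a contradiction. For item~3, take one
witness tuple for each polynomial, and use irreducibility to make their
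coordinates agree one at a time. For item~4, do the same by moving each
coordinate to a common large value.
\end{proof}

\paragraph{Frames}
We now describe finitely many irreducible bundles that cover all segments.
Each of the bundles below consists of segments of a single type.
\begin{itemize}
\item A \emph{frame} of depth $0$ is $\{\epsilon\}$, at any state.
\item A \emph{brick} of depth $h$ is $Ya$, for a frame $Y$ of depth $h$ and a
letter $a$.
\item Let $B,B'$ be bricks of depth $h$ and $\theta$ an idempotent type, all
three of the same rank. Let $Z$ be the set of all $z$ such that $BzB'$ has
type $\theta$. If $Z\ne\varnothing$, then $BZB'$ is a \emph{cell}.
\item A frame of depth $h+1$ is a concatenation of at most $2H$ such bricks
and cells, followed by a frame of depth $h$.
\end{itemize}
Unless a depth is given, a frame has depth $r+1$. Note that $\{\epsilon\}$ is
a frame.

\begin{lemma}[frames]\label{lem:frame}
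\begin{enumerate}
\item Every segment belongs to a frame.
\item Let $e_1=wz_1w'$ and $e_2=wz_2w'$, where $w\in B$, $w'\in B'$ and
$z_1,z_2\in Z$ for a cell $BZB'$. For every $d\ge1$, the set
$E=\{e_1^{dj}e_2^{dl}\mid j,l\ge1\}$ is an irreducible subset of the cell, and
$\{e_1,e_2\}\sqsubseteq E$.
\item Frames are irreducible.
\item There are finitely many frames. In a small machine there are doubly
exponentially many, and each has a nondeterministic automaton of exponential
size.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We show that frames of depth $h$ cover the empty segments and those of rank
greater than $r-h$. This is clear for $h=0$. For the step, let $w$ have rank
at least $\rho=r-h$. Factorise it as $w_1\cdots w_mw'$ by repeatedly cutting
off the shortest nonempty prefix of rank at most $\rho$. By induction, each
$w_i$ lies in a brick of depth $h$, and $w'$ in a frame of depth $h$. Every
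product $w_i\cdots w_j$ with $i\le j$ has rank exactly $\rho$.

Start with $i=1$. Let $j\ge i$ be the last index such that $w_1\cdots w_j$ has
the type of $w_1\cdots w_i$. If $j>i$, the flow of $e=w_{i+1}\cdots w_j$ fixes
pointwise the image of the flow of $w_1\cdots w_i$. Both have rank $\rho$, so
$e$ is idempotent. Hence $e$ is empty, or lies in a brick (if $j=i+1$), or
lies in a cell. Use the brick of $w_i$, then this brick or cell, and continue
with $i=j+1$. No prefix type is used twice, so at most $2H$ bricks and cells
are needed.

2. The set $E$ lies in the cell because $\theta$ is idempotent. It is
irreducible by Lemmas~\ref{lem:power} and~\ref{lem:bundle}(4). By equality of
ranks, both $\mu(e_1)$ and $\mu(e_2)$ have the kernel of $\mu(w)$ and the
image of $\mu(w')$. So $M_{e_1}(0)=M_{e_2}(0)$, and $M_{e_1}(x)M_{e_2}(y)$
equals $\mu(e_1)$ at $(1,0)$ and $\mu(e_2)$ at $(0,1)$. A polynomial that
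vanishes on $E$ vanishes at these matrices whenever $x,y$ are positive
multiples of $d$, and hence for all real $x,y$.

3. By induction it suffices to treat a cell with irreducible $B,B'$. Suppose
that $\Phi_i(w_iz_iw_i')\neq0$ for $i=1,2$. By Lemma~\ref{lem:bundle}(3) we
may assume $w_1=w_2$ and $w_1'=w_2'$. Item~2 then gives a segment of the cell
on which both polynomials are nonzero.

4. Unfold a frame into a sequence of letters and sets $Z$. The maximal length
$\ell_h$ at depth $h$ satisfies $\ell_{h+1}+1\le7H(\ell_h+1)$, so
$\ell_{r+1}\le(7H)^{r+1}$. Each $Z$ is determined by three types, and is
recognised by an automaton with at most $H$ states that tracks the type.
\end{proof}

\section{The synthesis game}\label{sec:game}

\paragraph{The game}
A \emph{position} is a pair $(X,i)$. Here $X$ is an irreducible bundle from
the initial state to a live state, and $i$ is a candidate at that state with
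$g_i=g_i'$ on $X$. There is also an initial position $(\{\epsilon\},0)$, where
$g_0$ is constantly $\epsilon$.

In a round, Adam plays an irreducible bundle $Y$ from the target of $X$ to a
live state. Eve must give an \emph{answer}: a candidate $j$ such that $(XY,j)$
is a position and
\begin{equation}\label{eq:answer}
g_i(u)^{-1}g_j(uw)=g_i(\bar u)^{-1}g_j(\bar uw)
\qquad\text{for all }u,\bar u\in X\text{ and }w\in Y.
\end{equation}
Play continues from $(XY,j)$. Eve loses if she has no answer.

\paragraph{Example}
Consider the function $a^m\sigma\mapsto\sigma a^m$, for $\sigma\in\{b,c\}$,
computed with one register. Its completion maps $a^m$ to $ba^m$. Adam wins by
playing $a^+$ and then $\{c\}$, because the delay $a^{-m}b^{-1}ca^m$ depends
on $m$.

\begin{theorem}[characterisation]\label{thm:game}
For a register machine with $n$ candidates, the following are equivalent.
\begin{enumerate}
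\item The machine is realisable.
\item Eve can answer forever.
\item Eve can answer for $R=2n+1$ rounds when Adam plays only frames.
\end{enumerate}
A small realisable machine has a realiser of doubly exponential size.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. View a realiser $\uni$ as a machine with one register, and
take its product with the given machine $\mac$. Below, $\sqsubseteq$ refers to
$\mac$. At a position $(X,i)$, Eve keeps a subset $\hat X\subseteq X$ with
$X\sqsubseteq\hat X$ that is an irreducible bundle of the product. Except at
the initial position, she also ensures $\uni=g_i$ on $\hat X$.

When Adam plays $Y$, she reads it from the target of $\hat X$ and splits it
into finitely many irreducible bundles of the product. One of them, $\hat Y$,
satisfies $Y\sqsubseteq\hat Y$. At each word of $\hat X\hat Y$, one of the
polynomials $\|\uni-g_j\|^2+\|g_j-g_j'\|^2$ vanishes. By irreducibility one of
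them vanishes throughout, and Eve plays this $j$. All words of $\hat X$ lead
to the same state of $\uni$, so $\uni(u)^{-1}\uni(uw)$ does not depend on
$u\in\hat X$. This gives~\eqref{eq:answer} on $\hat X$ and $\hat Y$; in the
first round it is trivial. All these identities are polynomial in $\mac$, so
they extend to $X$ and $Y$.

$2\Rightarrow3$ is immediate.

$3\Rightarrow1$. Let $W_t$ be the set of positions from which Eve can answer
for $t$ rounds. The \emph{width} of a position is the largest number of
answers to a single move. It is at most $n$. We use three observations.

\emph{Specialisation.} If $X'\sqsubseteq X$ and $Y'\sqsubseteq Y$ are
irreducible, an answer to $Y$ at $(X,i)$ is an answer to $Y'$ at $(X',i)$.
Hence $(X,i)\in W_t$ implies $(X',i)\in W_t$. By Lemmas~\ref{lem:bundle}(2)
and~\ref{lem:frame}, every irreducible bundle is $\sqsubseteq$ some frame. By
induction on $t$, restricting Adam to frames therefore does not change $W_t$.

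\emph{Composition.} If $j$ answers $Y$ at $(X,i)$, and $l$ answers $Z$ at
$(XY,j)$, then $l$ answers $YZ$ at $(X,i)$. This follows by multiplying the
two delays.

\emph{Splitting.} Let $j,j'$ answer $Y$ at $(X,i)$. Suppose that
$g_j^{-1}g_{j'}$ is not constant on $XY$, and that $(XY,j')\in W_1$. Then
$(XY,j)$ has smaller width than $(X,i)$. Indeed, suppose some $l$ answered a
move $Z$ at both $(XY,j)$ and $(XY,j')$. For a fixed $z\in Z$,
\[
g_j(v)^{-1}g_{j'}(v)=
\bigl(g_j(v)^{-1}g_l(vz)\bigr)\bigl(g_{j'}(v)^{-1}g_l(vz)\bigr)^{-1}
\]
would then be independent of $v\in XY$. So the two sets of answers to $Z$ are
disjoint. The second is nonempty, and both consist of answers to $YZ$ at
$(X,i)$.

A \emph{solution} for $(X,i)$ is a finite deterministic automaton with an
initial weight and transition weights in $F$. It reads exactly the segments
$w$ from the target of $X$ to live states. Its total weight $\eta(w)$ must
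satisfy $g_i(u)\eta(w)\in S(uw)$ whenever $\{u\}\sqsubseteq X$. We prove by
induction on $m$ that
\[
\text{every position in $W_{2m+1}$ of width at most $m$ has a solution.}
\]
For $m=0$ there is no such position. Let $(X,i)$ be one with $m\ge1$. For each
frame $Y$ that Adam can play, choose an answer $j_Y$ with
$(XY,j_Y)\in W_{2m}$. Take these frames as states. The initial state is
$\{\epsilon\}$, and the initial weight is the constant value of
$g_i^{-1}g_{j_{\{\epsilon\}}}$ on $X$.

Consider a state $Y$ and a letter $a$ such that $Ya$ has a live target. Choose
a frame $Y'$ with $Ya\sqsubseteq Y'$. At $(XY,j_Y)$, choose an answer $l$ to
$\{a\}$ with $(XYa,l)\in W_{2m-1}$. Let $\delta$ be the constant value of
$g_{j_Y}(v)^{-1}g_l(va)$ for $v\in XY$. Both $l$ and $j_{Y'}$ answer $Ya$ at
$(X,i)$, and $(XYa,j_{Y'})\in W_1$. There are two cases.
\begin{itemize}
\item If $g_l^{-1}g_{j_{Y'}}$ has a constant value $\delta'$ on $XYa$, add a
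transition on $a$ from $Y$ to $Y'$ with weight $\delta\delta'$.
\item Otherwise, $(XYa,l)$ has width at most $m-1$ by splitting. It has a
solution by induction. Add a transition on $a$ from $Y$ to the initial state
of a copy of this solution, weighted by $\delta$ times its initial weight.
\end{itemize}
If $w$ leads to the state $Y$, induction on $|w|$ gives $\{w\}\sqsubseteq Y$
and $g_i(u)\eta(w)=g_{j_Y}(uw)=g'_{j_Y}(uw)$ for all $\{u\}\sqsubseteq X$. If
the next letter $a$ enters a copy, then $\{uwa\}\sqsubseteq XYa$, and the
guarantee of that copy applies. This completes the induction.

The initial position thus has a solution $\eta$, and
$\eta(u)\in S(u)\subseteq\Gamma^*$ for $u\in L$. It remains to move its
weights into $\Gamma^*$. Let $u$ lead to a state $s$. The delays
$\eta(u)^{-1}\eta(uw)$ depend only on $s$ and $w$. Their reduced forms are
$x^{-1}y$, where $x$ is a suffix of $\eta(u)$ and $y\in\Gamma^*$. Let $x_s$ be
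the longest such $x$. Then $\eta(u)x_s^{-1}$ is the longest common prefix of
the words $\eta(uw)$. So a transition from $s$ to $s'$ of weight $\delta$
satisfies $x_s\delta x_{s'}^{-1}\in\Gamma^*$. Use these words as transition
outputs and $x_s$ as terminal outputs. A fresh initial state absorbs the
initial output. This gives a sequential realiser.

If there are $N$ frames, the solution has at most $(N(|\Sigma|+1))^n$ states.
In a small machine this is doubly exponential. Each weight can be evaluated on
a word of exponential length, by Lemma~\ref{lem:frame}(4), so it has
exponential length. Finally, $x_s$ is a suffix of $\eta(u)$ for a shortest $u$
leading to $s$. The whole realiser therefore has doubly exponential size.
\end{proof}

\section{The two-way setting}\label{sec:two}

Fix an instance and its machine from Proposition~\ref{prop:machine}. By
padding, we may take $r$, $n$ and $\log_2H$ to be explicit polynomials in the
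size of the instance. We now define a game that uses these numbers but does
not otherwise refer to the machine.

\paragraph{Related words}
Let $\omega=2\cdot H!$. Let $\approx_0$ be equality on $\Sigma^*$. Let
$\approx_{h+1}$ be the least relation that is closed under componentwise
concatenation, contains $\approx_h$, and contains
\[
(w^{\omega j},\bar w^{\omega l})
\qquad\text{whenever }w\approx_h\bar w\text{ and }j,l\ge1.
\]
Write $\approx$ for $\approx_{r+1}$.

\begin{lemma}\label{lem:related}
If $w\approx\bar w$, then from every state the two words belong to a common
irreducible bundle.
\end{lemma}

\begin{proof}
We show by induction that they are two values of a map $t$ that is a pumping
family from every state. For a concatenation, use disjoint variables. For a
power, use $t(\vec j)^{\omega l}$ with a new variable $l$. To check this case,
let $e=t(\vec j)$. From any state, the types of the powers of $e$ have
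preperiod and period at most $H$. Hence in
$e^{\omega l}=e^{H!}(e^{H!})^{2l-1}$, all copies of $e^{H!}$ after the first
are the same idempotent segment. So the target does not depend on $l$, and
Lemma~\ref{lem:power} gives the required dependence on $l$. For fixed $l$, the
matrix is a product of matrices of $t(\vec j)$, read from states that do not
depend on $\vec j$. Conclude by Lemma~\ref{lem:bundle}(4).
\end{proof}

\paragraph{The game modulo a prime}
For a prime $p$ and $u\in L$, let $S_p(u)$ be the intersection of the images
of $\tra(uc(u))$ and $\tra'(uc(u))$ in $\SL(\mathbb Z/p)$. By construction of
the machine, it consists of the residues of those $g_j(u)$ for which
$g_j(u)\equiv g'_j(u)$.

The game $G_p$ lasts $R=2n+1$ rounds. Its positions are tuples
$(u,\bar u,o,\bar o)$, starting with $(\epsilon,\epsilon,1,1)$. Adam picks
$w\approx\bar w$ with $uw\in L$. By Lemma~\ref{lem:related}, $\bar uw$ and
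$\bar u\bar w$ are in $L$ too. Eve must pick
\[
o_1\in S_p(uw),\quad o_2\in S_p(\bar uw),\quad o_3\in S_p(\bar u\bar w)
\qquad\text{with}\qquad o^{-1}o_1=\bar o^{-1}o_2 .
\]
The next position is $(uw,\bar u\bar w,o_1,o_3)$. Eve wins if she completes
all rounds.

A prime is of no use to Adam if $p^3-p$ divides $\omega$, since pumping then
has no visible effect. The next lemma provides many primes that are far from
this case.

\begin{lemma}\label{lem:prime}
There is an absolute constant $\kappa$ such that, for all $H\ge2$ and
$x\ge H^\kappa$, at least half of the primes $p\le x$ satisfy
$\gcd(\omega,p^3-p)\le H^\kappa$.
\end{lemma}

\begin{proof}
Let $s(p)$ be the largest divisor of $p^2-1$ whose prime factors are at most
$H$. For $p>H$, the gcd is at most $s(p)$. Let $\pi(x;m,b)$ count the primes
up to $x$ that are congruent to $b$ modulo $m$. Then
\[
\sum_{p\le x}\log s(p)=\sum_{q\le H\text{ prime}}\ \sum_{a\ge1}
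\bigl(\pi(x;q^a,1)+\pi(x;q^a,-1)\bigr)\log q .
\]
The Brun--Titchmarsh inequality states that
$\pi(x;m,b)\le2x/(\varphi(m)\log(x/m))$ for $m<x$~\cite{MV}. Together with
$\sum_{q\le H}(\log q)/q=O(\log H)$, it bounds the terms with
$q^a\le\sqrt x$ by $O(x\log H/\log x)$. The trivial bound
$\pi(x;m,\pm1)\le(x+1)/m$ bounds the others by $O(H\sqrt x)$. There are
$\Theta(x/\log x)$ primes up to $x$, so for $x\ge H^4$ the average of
$\log s(p)$ is $O(\log H)$. For large $\kappa$, at most a quarter of these
primes have $s(p)>H^\kappa$, and at most a quarter are at most $H$.
\end{proof}

\begin{lemma}\label{lem:modp}
If the instance is realisable, Eve wins $G_p$ for every prime $p$. Otherwise,
Adam wins $G_p$ for some prime $p$ with polynomially many bits.
\end{lemma}

\begin{proof}
In the first case, Eve treats Adam's pair as an irreducible bundle containing
it. Theorem~\ref{thm:game} gives her an answer $j$, and she plays the residues
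of $g_j(uw)$, $g_j(\bar uw)$ and $g_j(\bar u\bar w)$. Now suppose that the
instance is not realisable.

\emph{Step 1: a single polynomial.} In the synthesis game, Adam has a strategy
that plays frames and wins within $R$ rounds. View it as a tree whose nodes
are the sequences of answers given so far. It has at most $(n+1)^R$ nodes. Let
$Y_s$ be the frame played at node $s$, and introduce unknowns
$w_s,\bar w_s\in Y_s$. Let $u_s$ be the concatenation of the $w_{s'}$ over the
proper ancestors $s'$ of $s$, and define $\bar u_s$ likewise.

Let $i$ be the last answer at $s$. Let $j$ be a candidate at the target of
$Y_s$ that is not an answer. Let $i'$ and $j'$ be any candidates at the source
and target of $Y_s$. At the root, take $i=i'=0$. Consider
\begin{equation}\label{eq:factor}
\|g_j(u_sw_s)-g'_j(u_sw_s)\|^2+
\|g_i(u_s)^{-1}g_j(u_sw_s)-g_{i'}(\bar u_s)^{-1}g_{j'}(\bar u_sw_s)\|^2 .
\end{equation}
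This is not identically zero. Indeed, either $g_j\ne g_j'$ somewhere, or for
some $w_s$ the first delay varies with $u_s$, on which the second does not
depend. Let $\Pi$ be the product of all these expressions. Their number $N$ is
exponential. By Lemma~\ref{lem:bundle}(3), some assignment of the unknowns has
$\Pi\ne0$.

\emph{Step 2: short words.} Fix all unknowns except one unknown $w$ at a node
$s$. Then $\Pi$ is a polynomial in the register contents after $u_sw$ and
after $\bar u_sw$, of degree at most $4N$ in each register. Such polynomials
form a space of dimension at most $\Delta=(4N+1)^{8r}$, which copyless updates
preserve. Hence
\begin{equation}\label{eq:linear}
\Pi=\lambda\,P_{\tau_1}\cdots P_{\tau_m}\,\lambda',
\end{equation}
where $\tau_1,\dots,\tau_m$ are the transitions of $w$, the $P_\tau$ are
square matrices of size at most $\Delta$, and $\lambda,\lambda'$ are fixed
vectors.

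A nonzero function of this form is nonzero on some word shorter than its
dimension, because the spans of the reachable row vectors stabilise by then.
Apply this to the product of~\eqref{eq:linear} with the automaton of $Y_s$,
which computes $\Pi$ times the number of accepting runs. Treating the unknowns
one at a time, we obtain an assignment by words of exponential length with
$\Pi\ne0$.

\emph{Step 3: exponents divisible by $d$.} Fix $d\ge1$. Parse $w_s$ and
$\bar w_s$ along the definition of $Y_s$, and treat its cells from the
innermost outwards. Suppose a cell currently has the values $e_1=wz_1w'$ in
$w_s$ and $\bar e_2=\bar wz_2\bar w'$ in $\bar w_s$. Put $e_2=wz_2w'$ and
$\bar e_1=\bar wz_1\bar w'$.

By Lemma~\ref{lem:frame}(2), we can replace $e_1$ by some $e_1^{dj}e_2^{dl}$
with $j,l\ge1$ and keep $\Pi\neq0$. By~\eqref{eq:linear} and the
Cayley--Hamilton theorem, $\Pi$ satisfies a linear recurrence of order at most
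$\Delta$ in each of $j,l$. So we may take $j,l\le\Delta$. In the same way,
replace $\bar e_2$ by $\bar e_1^{dj'}\bar e_2^{dl'}$ with
$1\le j',l'\le\Delta$.

Each level of cells multiplies $|w_s|+|\bar w_s|$ by at most $2d\Delta$. After
all nodes are treated, $\Pi$ is a positive integer $\Pi_d$ whose number of
bits is at most $d^{r+1}$ times an exponential.

\emph{Step 4: the prime.} The integers $\Pi_d$ with $d\le H^\kappa$ together
have exponentially many prime factors. Apply Lemma~\ref{lem:prime} with a
sufficiently large exponential $x$. It gives a prime $p\le x$ that divides
none of them and has $d:=\gcd(\omega,p^3-p)\le H^\kappa$.

Take the assignment of Step~3 for this $d$. Every multiple of $d$ is congruent
modulo $p^3-p$ to a positive multiple of $\omega$. Replace all the exponents
introduced in Step~3 accordingly. By Lemma~\ref{lem:power}, this changes
neither the types nor the actions on registers modulo $p$. So $p$ still does
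not divide $\Pi$. Moreover, the two values of each frame of depth $h$ are now
$\approx_h$-related, by induction on $h$: in a cell built from bricks of depth
$h$, we have $e_1\approx_h\bar e_1$ and $e_2\approx_h\bar e_2$. Thus
$w_s\approx\bar w_s$ for all $s$.

\emph{Step 5: Adam's strategy.} Adam follows the tree and plays
$(w_s,\bar w_s)$ at node $s$. He maintains $o\equiv g_i(u_s)$, where $i$ is
the last answer, and $\bar o\equiv g_{i'}(\bar u_s)$ for some $i'$. A reply of
Eve gives candidates $j,j'$ with $o_1\equiv g_j(u_sw_s)\equiv g'_j(u_sw_s)$
and $o_2\equiv g_{j'}(\bar u_sw_s)$. Expression~\eqref{eq:factor} is then
divisible by $p$, so it is not a factor of $\Pi$. Hence $j$ is an answer in
the synthesis game, and Adam moves to that child. Since his strategy in that
game wins within $R$ rounds, Eve cannot reply $R$ times.
\end{proof}

\begin{theorem}\label{thm:main}
Given $k$ in unary and two $k$-valued two-way transducers $\tra,\tra'$, it is
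\PS-complete to decide whether some sequential function with the domain of
$\tra$ is contained in both. If there is one, a realiser of doubly exponential
size exists and can be computed. Both bounds are optimal already for
$\tra'=\tra$.
\end{theorem}

\begin{proof}
The lower bounds were recalled in Section~\ref{sec:prelim}. The size bound
follows from Proposition~\ref{prop:machine} and Theorem~\ref{thm:game}. A
smallest realiser can be found by enumeration, since equivalence, and hence
inclusion, of finite-valued two-way transducers is
decidable~\cite{CK,FJLMPW}. By Lemma~\ref{lem:modp}, it remains to solve $G_p$
in polynomial space when $p$ has polynomially many bits.

The \emph{table} of a word $w$ has an entry for each of the two transducers
and each ordered pair of outer ports of the graph of $w$. The entry is the set
of labels modulo $p$ of the walks between these ports, or $\top$ if this set
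has more than $k$ elements. This truncation is compatible with unions and
products of subsets of a group. So the table of $ww'$ is obtained from those
of $w$ and $w'$ by a least fixed point computation, in which each entry grows
at most $k+1$ times. Tables thus form a monoid with elements of polynomial
size and multiplication in polynomial time.

The table of $u$ determines whether $u\in D$. Bounded reachability tests in
the monoid decide whether $u\in L$, and generate $c(u)$ letter by letter, in
polynomial space. This gives the table of $uc(u)$ and then $S_p(u)$. The
source-to-sink entries are never $\top$, since the transducers are $k$-valued.

Let $E_h$ be the set of pairs of tables of $\approx_h$-related words. The
monoid $E_0$ is generated by the pairs coming from single letters. The monoid
$E_{h+1}$ is generated by $E_h$ and the pairs $(x^{\omega j},y^{\omega l})$
with $(x,y)\in E_h$. Here $j,l$ can be bounded by the number of tables. We
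compute $x^\omega$ in polynomial space by raising $x$ successively to the
powers $2,2,3,\dots,H$. Membership in $E_{h+1}$ is therefore reachability in a
graph with vertices of polynomial size, whose edges are tested using
membership in $E_h$. By Savitch's theorem, each level adds polynomial space.
So membership in $E_{r+1}$ is in \PS.

A position of $G_p$ can now be stored as two tables and two matrices modulo
$p$. The moves of both players can be enumerated in polynomial space. A
recursion of depth $2n+1$ solves the game.
\end{proof}

Deterministic copyless SSTs translate into two-way transducers of polynomial
size~\cite{DFJL}, so their finite unions also have a \PS-complete
realisability problem. Finite-valued nondeterministic copyless SSTs and MSO
transductions translate effectively into finite unions of deterministic
two-way transducers~\cite{FJLMPW}, so realisability is decidable for them.

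\section{The copying setting}\label{sec:copy}

In an \emph{MSO set interpretation}, output positions are tuples of sets of
input positions, which are selected, labelled and ordered by MSO formulas. The
resulting word functions include the polyregular functions and those of
copyful SSTs; see~\cite{CLO,GLN}. We allow them a regular domain. The class is
effectively closed under restriction to regular languages, and under
precomposition with MSO transductions such as $u\mapsto uc(u)$. We use two
further effective facts.
\begin{itemize}
\item The output length is the number of accepting runs of some
nondeterministic automaton on the input~\cite[Section~1]{GLN}.
\item If the output length is $O(|u|)$, the function is an MSO
transduction~\cite[Theorem~1.5]{GLN}. It is then computed by a deterministic
two-way transducer~\cite{EH} and by a deterministic copyless SST~\cite{AC}.
\end{itemize}

Let $S=f_1\cup\dots\cup f_n$ be a union of such functions. After completion,
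its domain $L$ is prefix-closed. We shall compute a restriction of $S$ with
linear growth that is realisable iff $S$ is.

\paragraph{Loads}
Let $\aut_i$ count the output positions of $f_i$. Let $\aut$ be the disjoint
union of these automata, with $a$ states. Write $\#_{pq}(w)$ for the number of
runs from $p$ to $q$ on $w$, and put
\[
\#'_{pq}(w)=\max_{w=xy,\ s}\ \min\bigl(\#_{ps}(x),\#_{sq}(y)\bigr).
\]
These $2a^2$ numbers are the \emph{counts} of $w$. The \emph{load} of $f_i$ on
$u$ is the largest $\#'_{pq}(u)$ with $p$ initial and $q$ final in $\aut_i$.
Load at least $j$ implies $|f_i(u)|\ge j^2$.

For $K\ge1$, let $f_i^K$ be the restriction of $f_i$ to the regular set of
words of load at most $K$. It has linear growth. Indeed, consider an accepting
run from $p$ to $q$, and the last position at which its state is reached by at
most $K$ runs from $p$. If this is not the end of the word, the next state has
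at most $K$ continuations to $q$. So there are at most $K+|u|a^2K^2$ runs from
$p$ to $q$.

Put $S_K=\bigcup_if_i^K$. A realiser of $S_K$ is required to have the full
domain $L$. Its existence is decidable: test whether $S_K$ has domain $L$, and
apply Theorem~\ref{thm:main}. Let $\mac_K$ be the product of automata for $L$
and for the domains of the $f_i$, and of copyless SSTs for all $f_i^{K'}$ with
$K'\le K$. Make $i$ a candidate on the domain of $f_i^K$, with
$g_i=g_i'=f_i^K$. Then $\mac_K$ defines $S_K$. For $K'\le K$, every polynomial
of $\mac_{K'}$ is a polynomial of $\mac_K$.

\begin{lemma}[pumping]\label{lem:pump}
For every register machine $\mac$, one can compute a number $b(\mac)$ with the
following property. Every segment $w$ has a factorisation
$x_0e_1x_1\cdots e_mx_m$ such that the words
$w(j)=x_0e_1^jx_1\cdots e_m^jx_m$, for $j\ge1$, satisfy:
\begin{enumerate}
\item $w(j)$ has the type of $w$, and $\{w\}\sqsubseteq\{w(j)\mid j\in J\}$
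for every infinite $J$;
\item $w(j)$ and $w$ connect the same pairs of states of $\aut$;
\item each count that exceeds $b(\mac)$ on $w$ is at least $j$ on $w(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a segment $x$ has many runs from $p$ to $q$. Read backwards, they form
a tree of degree at most $a$, so some branch passes many branching nodes. This
gives a run $\sigma$, many positions $t_1<t_2<\cdots$, and runs $\sigma_l$
that agree with $\sigma$ from $t_l$ on but not at $t_l-1$.

Colour each pair $l<l'$ by the states $\sigma(t_l)$ and $\sigma_{l'}(t_l)$,
and by the type and the Boolean transition matrix in $\aut$ of the factor
between $t_l$ and $t_{l'}$. Ramsey's theorem gives a large homogeneous set.
Its consecutive members delimit factors $e$ that are idempotent both in
$\mac$ and as Boolean matrices. Let $s'$ and $s$ be the common values of
$\sigma(t_l)$ and $\sigma_{l'}(t_l)$. Every such $e$ except the last has runs
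$s\to s$, $s\to s'$ and $s'\to s'$, of which the last two are distinct. Hence
$e^j$ has at least $j$ runs from $s$ to $s'$. They extend to runs from $p$ to
$q$ on the pumped segment.

We can thus compute $b(\mac)$ so that more than $b(\mac)$ runs yield $3a^2$
disjoint factors of this kind. Each large count $\#_{pq}(w)$ requires one such
factor. Each large $\#'_{pq}(w)$ requires one on each side of its cut. This
makes at most $3a^2$ requirements. Select disjoint factors for them greedily,
always taking the available factor that ends first; every other requirement
loses at most one factor per step. Pumping the selected factors preserves the
Boolean matrices of the parts between them, which gives items~2 and~3. Item~1
follows from Lemma~\ref{lem:power}.
\end{proof}

\begin{lemma}\label{lem:someK}
Every realiser $\uni$ of $S$ realises $S_K$ for some $K$.
\end{lemma}

\begin{proof}
Put $K_0=1$ and $K_{t+1}=\max(K_t,b(\mac_{K_t}\times\uni))$. Let $u\in L$. For
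some $t\le n$, none of the $n$ loads on $u$ lies in $(K_t,K_{t+1}]$. Pump $u$
in $\mac_{K_t}\times\uni$. Then $|\uni(u(j))|=O(j)$, whereas the functions of
load above $K_{t+1}$ on $u$ have outputs of length at least $j^2$ on $u(j)$.
So for infinitely many $j$ we have $\uni(u(j))=f_i(u(j))$, for one fixed $f_i$
of load at most $K_t$ on $u$. All the $u(j)$ reach the same state as $u$, so
they and $u$ lie in the domain of $f_i^{K_t}$. Lemma~\ref{lem:pump}(1) gives
$\uni(u)=f_i^{K_t}(u)$. Thus $K=K_n$ works.
\end{proof}

\begin{theorem}\label{thm:copy}
Realisability by a sequential transducer is decidable for finite unions of MSO
set interpretations from words to words. A realiser can be computed when one
exists.
\end{theorem}

\begin{proof}
Let $R=2n+1$ and $N=2a^2(n+1)^R$. Define
\[
K_0=1,\qquad C_t=(aK_t)^R,\qquad K_{t+1}=\max(C_t,b(\mac_{C_t})),
\qquad K^*=K_{N+1}.
\]
We show that $S$ is realisable iff $S_{K^*}$ is. A realiser of $S_{K^*}$
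realises $S$. So suppose that $S_{K^*}$ is not realisable.

By Theorem~\ref{thm:game}, Adam has a winning strategy tree $(Y_s)$ of $R$
rounds for $\mac_{K^*}$. Partition each $Y_s$ by its counts truncated at
$K^*+1$. By Lemma~\ref{lem:bundle}(2), one part satisfies the same polynomial
identities as $Y_s$, and we replace $Y_s$ by that part. The tree now has at
most $N$ truncated counts. Hence there is $t\le N$ such that no count of a
word in any $Y_s$ lies in $(K_t,K_{t+1}]$. Put $C=C_t$.

Fix any $K\ge C$. We build a winning tree for $\mac_K$. Pump each $w\in Y_s$
in $\mac_C$. In that machine,
\[
Y_s\sqsubseteq\{w(j)\mid w\in Y_s,\ j>K\}.
\]
Going down the tree, split the right-hand side into finitely many irreducible
bundles of $\mac_K$. Choose one, $\hat Y_s$, with $Y_s\sqsubseteq\hat Y_s$ in
$\mac_C$.

Let $\hat u=w_1(j_1)\cdots w_l(j_l)$ be a concatenation of words of the new
bundles, from the root to some node, and let $u=w_1\cdots w_l$. We claim that
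a function of load above $C$ on $u$ has load above $K$ on $\hat u$.

There is a cut of $u$, and a state at this cut, with more than $C$ runs on
each side. The boundaries of $w_1,\dots,w_l$ divide each side into at most $R$
pieces. On each side, some choice of states at these boundaries retains more
than $K_t^R$ runs, so some piece has more than $K_t$ runs. If the two pieces
lie in the same $w_m$, they witness a count $\#'$ of $w_m$ above $K_t$.
Otherwise they witness counts $\#$ above $K_t$ of two different words $w_m$.
By the choice of $t$, these counts exceed $b(\mac_C)$. After pumping they
exceed $K$, and the chosen boundary states remain connected. This proves the
claim.

The words $u$ and $\hat u$ reach the same state of $\mac_C$. By the claim,
every candidate of $\mac_K$ along the new tree is therefore a candidate of
$\mac_C$. So the identities that make it an answer are polynomial identities
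of $\mac_C$, and they pass from the $\hat Y_s$ to the $Y_s$. Every sequence of
answers against the new tree is thus a sequence of answers against the old
one. Adam wins, and $S_K$ is not realisable. This holds for all $K\ge C$, so
$S$ is not realisable, by Lemma~\ref{lem:someK}.
\end{proof}

\section{Conclusion}

The \PS{} and doubly exponential bounds known for multi-sequential
specifications hold for all two-way transducers with polynomially many outputs
per input, even under a library constraint. Decidability also survives
unbounded copying in a finite union of functions.

We have not determined the complexity in two cases. For $k$ written in binary,
Theorem~\ref{thm:main} gives exponential space, and we prove no matching lower
bound. For unions of copyful SSTs, the threshold of Theorem~\ref{thm:copy} is
very large, and we do not know whether polynomial space suffices.

\end{document}
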